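\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\vp}{\varphi}
\begin{document}

\title{When the Jordan and Einstein frames have the same singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan and Einstein metrics of scalar-tensor gravity give the readings of atomic and gravitational clocks. We compare them in globally hyperbolic solutions with matter of nonnegative energy and pressure, assuming no symmetry and no bound on the scalar field. In massless theories with $\inf\omega>-1$, an ideal point of spacetime is a singularity in one frame if and only if it is a singularity in the other. This fails for every constant $-3/2<\omega\le-1$. With a potential that is bounded together with its derivative, Einstein frame singularities still survive in the Jordan frame. We also bound the ratio of the two ages of an event. In Brans-Dicke theory with $\omega\ge0$, the Jordan age grows between the powers $1\pm(6\omega+9)^{-1/2}$ of the Einstein age, and both exponents are optimal.
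\end{abstract}

\begin{center}
{\bf Keywords:} scalar-tensor gravity, conformal frames, spacetime singularities.
\end{center}

\section{Introduction}

A scalar-tensor theory comes with two conformally related metrics. Matter couples minimally to the Jordan metric $g_{ab}$, while the gravitational action has the Einstein-Hilbert form in terms of the Einstein metric $\tilde g_{ab}$. In the normalization of Ref.~\cite{DEF},
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-\tilde g}\left[\tilde R-2\tilde g^{ab}\nabla_a\vp\nabla_b\vp-4U(\vp)\right]+S^{(m)}[g_{ab},\psi_m]\;,
\end{equation}
where
\begin{equation}
g_{ab}=A^2(\vp)\,\tilde g_{ab}\;,\qquad \alpha(\vp)\equiv\frac{d\ln A}{d\vp}\;,\qquad \alpha^2=\frac{1}{2\omega+3}\;.
\end{equation}
Here $\omega$ is the Brans-Dicke coupling, which may depend on the field. We normalize $A(0)=1$ and write $\alpha_0\equiv\sup|\alpha|$, so that
\begin{equation}
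e^{-\alpha_0|\vp|}\le A(\vp)\le e^{\alpha_0|\vp|}\;. \label{Abound}
\end{equation}
The condition $\inf\omega>-1$ is equivalent to $\alpha_0<1$.

Following Dicke \cite{Dicke}, Faraoni and Nadeau \cite{FN} argued that the two frames are classically equivalent if the Einstein frame units run with the conformal factor. They applied this idea to Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universes, concluding that a singularity is present in both frames or in neither. Now, Einstein proper time counted in running units is Jordan proper time, so this compares two descriptions of one clock. There is a second clock, which counts Planck times and reads the proper time of $\tilde g_{ab}$ itself. Rubakov and Wetterich \cite{RW} have stressed that one clock may record a finite time where another records an infinite one. No choice of units settles whether this happens. We show that, for the two clocks at hand, the field equations settle it.

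The question has been studied through homogeneous solutions \cite{KO,Quiros}, and under the assumption that the scalar field is bounded \cite{AS}, in which case the two proper times are automatically comparable. The closest general results are the Jordan frame singularity theorems of Woolgar and collaborators \cite{Woolgar,GW,WW}, which rest on Bakry-\'Emery geometry \cite{Case} (see also \cite{LMO}). For constant $\omega>-1$ they need no bound on the scalar. They deduce incompleteness in one frame from a focusing hypothesis, such as a contracting compact Cauchy surface. They do not match the singularities of one frame with those of the other.

We prove such a matching, point by point on the causal boundary and with no focusing hypothesis (Theorem~\ref{thmTIP}). We then give a sharp quantitative comparison of the two clocks (Theorem~\ref{thmAge}). Both results allow a field-dependent $\omega$.

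Several tools are borrowed. The weighted Raychaudhuri inequality is that of Refs.~\cite{Case,WW,LMO}. Focusing was used to limit the excursion of a scalar field along null geodesics by Herderschee and Wall \cite{HW}, and in spherical symmetry in, e.g., Ref.~\cite{VdM}. The use of extremal curves of an auxiliary conformal metric is familiar in Riemannian geometry \cite{FC,SY}.

Sec.~2 introduces a family of frames and bounds the excursion of $\vp$ along their longest geodesics. Singularities are treated in Sec.~3 and ages in Sec.~4, each with examples showing the limits of the results. Sec.~5 lists what remains open.

\section{Conformal frames, energy conditions, and focusing}

Throughout, $(M,\tilde g_{ab},\vp)$ is a smooth, four-dimensional, globally hyperbolic solution of
\begin{align}
\tilde R_{ab}&=2\nabla_a\vp\nabla_b\vp+2U\tilde g_{ab}+8\pi G\left(\tilde T_{ab}-\tfrac12\tilde T\tilde g_{ab}\right)\;, \label{fe1}\\
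\tilde\square\vp&=\frac{dU}{d\vp}-4\pi G\,\alpha\,\tilde T\;. \label{fe2}
\end{align}
We assume that, for every unit timelike vector $\tilde u^a$,
\begin{equation}
\tilde T_{ab}\tilde u^a\tilde u^b\ge0\;,\qquad \tilde T_{ab}\left(\tilde g^{ab}+\tilde u^a\tilde u^b\right)\ge0\;. \label{EC}
\end{equation}
In words, every observer measures a nonnegative energy density and a nonnegative mean pressure. This condition is the same in both frames and does not involve $\vp$. It holds for vacuum, collisionless matter, Maxwell and Yang-Mills fields, and perfect fluids with nonnegative density and pressure. The potential enters only through
\begin{equation}
K\equiv\max\left\{0,\ \sup_M\left(2U+|dU/d\vp|\right)\right\}\;,
\end{equation}
which vanishes in massless theories ($U=0$). All statements are made for the future; time reversal gives those for a Big Bang.

We use the following standard facts about globally hyperbolic spacetimes \cite{BEE,ONeill}. The Lorentzian distance $d$ is finite and continuous. Timelike related points are joined by a maximal geodesic, which has no conjugate point in its interior. A point $q$ in the future of a smooth spacelike Cauchy surface $\Sigma$ is joined to $\Sigma$ by a maximal geodesic, which is normal to $\Sigma$ and has no focal point before $q$. The set $\Sigma\cap J^-(q)$ is compact.

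\subsection{A family of frames}

Consider the metrics
\begin{equation}
g^{(\beta)}_{ab}\equiv e^{2\beta\vp}\tilde g_{ab}\;,\qquad |\beta|<1\;,\qquad |\beta|\alpha_0\le1\;,
\end{equation}
with $\beta$ constant. The transformation laws of the connection and of the Ricci tensor give
\begin{equation}
R^{(\beta)}_{ab}+2\beta\,\nabla^{(\beta)}_a\nabla^{(\beta)}_b\vp=\tilde R_{ab}-2\beta^2\nabla_a\vp\nabla_b\vp-\beta\,\tilde g_{ab}\tilde\square\vp\;. \label{Ric}
\end{equation}
By eqs.~(\ref{fe1}) and (\ref{fe2}), the right hand side contracted with $\tilde u^a\tilde u^b$ is
\begin{equation}
2(1-\beta^2)(\tilde u^a\nabla_a\vp)^2-2U+\beta\frac{dU}{d\vp}+8\pi G\left[\tilde T_{ab}\tilde u^a\tilde u^b+\frac{1-\alpha\beta}{2}\,\tilde T\right]\;.
\end{equation}
The square bracket is a convex combination of the two quantities in (\ref{EC}), so it is nonnegative. The potential terms add up to at least $-K$.

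Let $\gamma$ be a maximal timelike geodesic of $g^{(\beta)}$ starting from a point or from a Cauchy surface. Let $s$ be its proper time, and $\theta$ the expansion of the geodesics issuing from that point, or normally from that surface. Then $\theta$ is finite in the interior of $\gamma$ and obeys $d\theta/ds\le-\theta^2/3-R^{(\beta)}_{ab}\dot\gamma^a\dot\gamma^b$. Define
\begin{equation}
r\equiv\sqrt{24-8\beta^2}\;,\qquad F_b(h,x)\equiv\frac{h^2}{3}+\frac{b\,hx}{3}+\frac{r^2x^2}{12}\;.
\end{equation}
Since $F_{4\beta}(h,x)=(h+2\beta x)^2/3+2(1-\beta^2)x^2$, eq.~(\ref{Ric}) shows that $H\equiv\theta-2\beta\,d\vp/ds$ satisfies
\begin{equation}
\frac{dH}{ds}\le-F_{4\beta}\left(H,\frac{d\vp}{ds}\right)+Ke^{-2\beta\vp}\;. \label{Ray1}
\end{equation}
We may also parametrize the same curve by Einstein proper time, $dt=e^{-\beta\vp}ds$. For $\hat H\equiv e^{\beta\vp}H$ this adds a term $\beta\hat H\,d\vp/dt$, and gives
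\begin{equation}
\frac{d\hat H}{dt}\le-F_{\beta}\left(\hat H,\frac{d\vp}{dt}\right)+K\;. \label{Ray2}
\end{equation}
The form $F_b$ is positive definite when $|b|<r$. As $|\beta|<1$ implies $r>4$, this is true in both (\ref{Ray1}) and (\ref{Ray2}).

\subsection{The excursion of the scalar field}

A rapidly changing scalar field focuses geodesics, so it cannot change too much along a geodesic that stays maximal. The next lemma makes this precise.

\begin{lemma}\label{lemExc}
Let $|b|<r$ and $0\le K<\infty$. Let $\vp$ and $H$ be piecewise $C^1$ on $(y_0,y_1)$, with $\vp$ continuous and $H$ having at most downward jumps. Suppose that $dH/dy\le-F_b(H,d\vp/dy)+K$. Then, for $y_0<y_*<y<y_1$,
\begin{equation}
\pm\left[\vp(y)-\vp(y_*)\right]\le\frac{3}{r\pm b}\ln\frac{y-y_0}{y_*-y_0}+\frac{3}{r\mp b}\ln\frac{y_1-y_*}{y_1-y}+C_0\;, \label{exc}
\end{equation}
where
\begin{equation}
C_0=\frac2r\left(2N+\Delta\sqrt{NK}+\frac{K\Delta^2}{4}\right)\;,\quad N=\frac{3r^2}{r^2-b^2}\;,\quad\Delta=y_1-y_0\;. \label{C0}
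\end{equation}
\end{lemma}

\begin{proof}
Minimizing over $x$ gives $F_b(h,x)\ge h^2/N$, so $dH/dy\le-H^2/N+K$. For any $y'\in(y_0,y_1)$, the function $N/(y-y')+\sqrt{NK}$ is a supersolution of this Riccati equation that diverges at $y'$. It therefore bounds $H$ from above for $y>y'$. Let $y'\to y_0$, and apply the same argument to $-H(y_0+y_1-y)$. We obtain
\begin{equation}
-\frac{N}{y_1-y}-\sqrt{NK}\le H\le\frac{N}{y-y_0}+\sqrt{NK}\;.
\end{equation}
With $w\equiv\min\{y-y_0,\,y_1-y\}$, it follows that $|wH|\le N+\frac12\Delta\sqrt{NK}$.

For $\sigma=\pm1$ put $k_\sigma=3/(r+\sigma b)$. Expanding the squares verifies the identity
\begin{equation}
12\left[F_b(h,x)-\sigma h\right]=(2h+bx-3\sigma)^2+(r^2-b^2)(x-k_\sigma)^2+6r(x-k_\sigma)\;.
\end{equation}
Use it with $\sigma=dw/dy$, $h=wH$ and $x=w\,d\vp/dy$:
\begin{equation}
\frac{d(wH)}{dy}\le\frac{\sigma h-F_b(h,x)}{w}+Kw\le-\frac r2\left(\frac{d\vp}{dy}-\frac{k_\sigma}{w}\right)+Kw\;.
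\end{equation}
Now integrate from $y_*$ to $y$. The jumps of $H$ have the favourable sign, $\int w\,dy\le\Delta^2/4$, and $k_\sigma/w\le k_+/(y-y_0)+k_-/(y_1-y)$. This gives (\ref{exc}) with the upper signs. The lower signs follow on replacing $(\vp,b)$ by $(-\vp,-b)$.
\end{proof}

\section{Singularities and points at infinity}

A future ideal point of $M$ is a terminal indecomposable past set (TIP), that is, the past $P=I^-(\eta)$ of a future-inextendible timelike curve $\eta$ \cite{GKP}. All conformal frames have the same TIPs. Following Penrose \cite{Penrose}, we say that $P$ is {\em at infinity} if it is the past of a piecewise smooth timelike curve of infinite future length, and {\em singular} otherwise. This distinction depends on the metric.

\begin{theorem}\label{thmTIP}
Assume the energy condition (\ref{EC}) and $\alpha_0<1$.
\begin{enumerate}
\item[(a)] If $K<\infty$, every TIP that is singular in the Einstein frame is singular in the Jordan frame.
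\item[(b)] Suppose that $K=0$, and that either $\alpha$ does not change sign or $\alpha_0^2<2/3$. Then the two frames have exactly the same singular TIPs.
\end{enumerate}
\end{theorem}

Part (b) covers every massless theory of the Brans-Dicke form with a coupling function satisfying $-1<\inf\omega$ and $\omega<\infty$, since $\alpha$ then never vanishes.

\subsection{Ideal points and maximal geodesics}

This subsection applies to any globally hyperbolic metric $\hat g$ with distance $d$. We first note that
\begin{equation}
P\mbox{ is at infinity}\iff\sup_{q\in P}d(p,q)=\infty\ \mbox{ for every }p\in P\;. \label{crit}
\end{equation}
If $P$ is the past of an infinitely long curve, each $p\in P$ precedes a final segment of that curve, and the supremum is infinite. Conversely, let all the suprema be infinite, and write $P=I^-(\eta)$ with $\eta$ defined on $[0,\infty)$. Choose inductively $p_{j+1}\in P$ in the future of $\eta(j)$ with $d(p_j,p_{j+1})\ge1$. Joining these points by maximal geodesics gives an infinitely long curve whose past is $P$.

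Long maximal geodesics in $P$ may start out almost null. They then spend very little proper time in any region where $\vp$ is known to be bounded. We control this effect by selecting the starting point.

\begin{lemma}\label{lemSel}
Let $P$ be at infinity, $p\in P$, and $m\ge1$. There exist a compact set $\mathcal C$, a constant $\delta>0$, and maximal timelike geodesics $\gamma:[0,L]\to J^+(p)\cap P$ of arbitrarily large length $L$, such that
\begin{equation}
\gamma([0,\epsilon])\subset\mathcal C\;,\qquad\epsilon\equiv\delta L^{-1-1/m}\;.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth future-directed timelike curve $\zeta:[0,1]\to P$ with $\zeta(0)=p$. For $q\in P\cap I^+(\zeta(1))$ put $D(z)=d(\zeta(z),q)$. Let $z_*\in(0,1]$ maximize $z^mD(z)$, and let $\gamma$ be a maximal geodesic from $\zeta(z_*)$ to $q$. Its length $L=D(z_*)$ satisfies $D(1)\le L\le D(0)$. Set $\Gamma\equiv-\hat g(\dot\gamma(0),\dot\zeta(z_*))$.

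Moving the initial point of $\gamma$ back along $\zeta$, the first variation formula gives $D(z_*-h)\ge L+h\Gamma+o(h)$ as $h\to0^+$. On the other hand, $(z_*-h)^mD(z_*-h)\le z_*^mL$. Hence $\Gamma\le mL/z_*$. Since also $z_*^mL\ge D(1)$,
\begin{equation}
\Gamma\le m\,L^{1+1/m}D(1)^{-1/m}\;. \label{boost}
\end{equation}
By (\ref{crit}) we can choose $q$ with $D(1)$ arbitrarily large, and in particular at least $1$.

The vectors $v$ based on $\zeta$ that are future causal or zero and obey $-\hat g(v,\dot\zeta)\le m\delta$ form a compact set. For small $\delta$ this set lies in the domain of the exponential map. Let $\mathcal C$ be its image. By (\ref{boost}), $\mathcal C$ contains $\gamma([0,\epsilon])$.
\end{proof}

The same selection relates singular TIPs to geodesic incompleteness. A timelike {\em ray} is a future-inextendible timelike geodesic that is maximal between any two of its points. A Hopf-Rinow type characterization of the completeness of rays is given in Ref.~\cite{HR}. The next lemma is of the same kind, and we claim no novelty for it.

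\begin{lemma}\label{lemRay}
Every singular TIP contains an incomplete timelike ray. The past of an incomplete timelike ray is a singular TIP.
\end{lemma}

\begin{proof}
Let $P=I^-(\eta)$ be singular, and choose $p\in P$ with $d(p,\cdot)$ bounded on $P$. Repeat the construction above with $q_j=\eta(j)$, $j$ large. The lengths $L_j$ are bounded and $D_j(1)$ is bounded away from zero, so $\Gamma_j$ is bounded by (\ref{boost}). Along a subsequence, $L_j\to L_\infty<\infty$ and the initial velocities converge to a unit timelike vector.

Let $\gamma$ be the future-inextendible geodesic with this initial velocity, defined on $[0,\Lambda)$. If $\Lambda>L_\infty$, then $q_j\to\gamma(L_\infty)$, which is impossible because $\eta$ leaves every compact set. Thus $\Lambda\le L_\infty$, and $\gamma$ is a ray by continuity of $d$. It lies in the closure of $P$ and is timelike, so it lies in $P$.

Conversely, if $\gamma$ is a ray of finite length $\Lambda$, then $d(\gamma(0),q)\le\Lambda$ for all $q\in I^-(\gamma)$, and (\ref{crit}) applies.
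\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thmTIP}(b), each singular TIP of either frame contains an incomplete timelike ray of each frame. In particular, one frame has an incomplete timelike ray if and only if the other does.
\end{corollary}

\subsection{From the Einstein frame to the Jordan frame}

We prove Theorem~\ref{thmTIP}(a), assuming $\alpha_0>0$ since otherwise the frames coincide. Below, $C$ and $c$ denote positive constants independent of $L$.

Suppose that $P$ is at infinity in the Jordan frame. Since $A\le e^{\alpha_0\vp}+e^{-\alpha_0\vp}$, it is at infinity for $g^{(\alpha_0)}$ or for $g^{(-\alpha_0)}$. Changing the sign of $\vp$ if necessary, we take it to be at infinity for $g^{(\beta)}$ with $\beta=\alpha_0$.

Suppose that $P$ is nevertheless singular in the Einstein frame. By (\ref{crit}), there are $p\in P$ and $D_0<\infty$ such that all causal curves in $J^+(p)\cap P$ have Einstein length at most $D_0$. Apply Lemma~\ref{lemSel} to $g^{(\beta)}$ with $m=2$. Let $T\le D_0$ be the Einstein length of $\gamma$, and $t_*$ the Einstein time at $\gamma(\epsilon)$. Because $\vp$ is bounded on $\mathcal C$, we have $|\vp(t_*)|\le C$ and $t_*\ge cL^{-3/2}$.

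Lemma~\ref{lemExc}, applied to (\ref{Ray2}) on $(0,T)$, gives for $t>t_*$
\begin{equation}
e^{\beta\vp(t)}\le C\left(\frac{D_0}{t_*}\right)^{3\beta/(r+\beta)}\left(\frac{T}{T-t}\right)^{3\beta/(r-\beta)}\;.
\end{equation}
Since $r>4\beta$, the first exponent is less than $3/5$ and the second is less than $1$. The last factor is therefore integrable, and
\begin{equation}
L=\epsilon+\int_{t_*}^Te^{\beta\vp}\,dt\le\epsilon+CL^{9/10}\;.
\end{equation}
This is impossible for large $L$, which proves part (a). \qed

\subsection{From the Jordan frame to the Einstein frame}

Let $K=0$ and $\alpha_0<1$. Write $\vp_\pm\equiv\max\{\pm\vp,0\}$ and
\begin{equation}
a_\pm(\beta)\equiv\frac{3}{\sqrt{24-8\beta^2}\pm4\beta}\;.
\end{equation}

\begin{lemma}\label{lemStep}
Let $P$ be at infinity for $g^{(\beta)}$, with $0\le\beta<1$. Suppose that
\begin{equation}
B(\vp)\ge\exp\left(\beta\vp-\lambda_+\vp_+-\lambda_-\vp_-\right)\;,
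\end{equation}
where $\lambda_\pm\ge0$ and $\nu\equiv\max\{\lambda_+a_+(\beta),\,\lambda_-a_-(\beta)\}<1/2$. Then $P$ is at infinity for $B^2(\vp)\tilde g$.
\end{lemma}

\begin{proof}
Take any $p\in P$. Choose $m$ with $\nu(2+1/m)<1$, and let $\gamma$ be given by Lemma~\ref{lemSel} for $g^{(\beta)}$. Apply Lemma~\ref{lemExc} to (\ref{Ray1}) on $(0,L)$, with $y_*=\epsilon$. For large $L$ and $L/4\le s\le L/2$ it gives
\begin{equation}
\pm\vp(s)\le a_\pm\ln(L/\epsilon)+C\le a_\pm\left(2+\frac1m\right)\ln L+C'\;.
\end{equation}
The length of $\gamma$ in the metric $B^2\tilde g$ is then at least
\begin{equation}
\int_{L/4}^{L/2}Be^{-\beta\vp}\,ds\ge c\,L^{1-\nu(2+1/m)}\;,
\end{equation}
which is unbounded. The conclusion follows from (\ref{crit}).
\end{proof}

Now let $P$ be at infinity in the Einstein frame. If $\alpha_0^2<2/3$, apply Lemma~\ref{lemStep} with $\beta=0$, $B=A$ and $\lambda_\pm=\alpha_0$. This is allowed by (\ref{Abound}), because $a_\pm(0)=\sqrt{3/8}$.

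If $\alpha$ does not change sign, we may assume $0\le\alpha\le\alpha_0$, and we cross the family of frames in small steps. Choose $0=\beta_0<\beta_1<\dots<\beta_J=\alpha_0$ with
\begin{equation}
(\beta_{i+1}-\beta_i)\,a_-(\alpha_0)<1/2\;.
\end{equation}
The function $a_-$ is increasing on $[0,1)$. Lemma~\ref{lemStep} therefore applies with $\beta=\beta_i$, $B=e^{\beta_{i+1}\vp}$, $\lambda_+=0$ and $\lambda_-=\beta_{i+1}-\beta_i$. By induction, $P$ is at infinity for $g^{(\alpha_0)}$. Finally, $0\le\alpha\le\alpha_0$ implies $A\ge\exp(\alpha_0\vp-\alpha_0\vp_+)$, and $\alpha_0a_+(\alpha_0)<3/8$. One more application of the lemma, with $\beta=\lambda_+=\alpha_0$ and $\lambda_-=0$, reaches the Jordan frame.

In either case $P$ is at infinity in the Jordan frame. Together with part (a), this proves part (b). \qed

\subsection{Examples}

\subsubsection{The threshold $\omega=-1$}

Take Brans-Dicke theory, $A=e^{\alpha\vp}$, without matter or potential. The plane wave
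\begin{equation}
d\tilde s^2=-2\,du\,dv+|u|\,d\mathbf x^2\;,\qquad\vp=-\tfrac12\ln|u|\;,\qquad\mathbf x\in\mathbb R^2\;,
\end{equation}
is a solution on $u<0$ and on $u>0$, since $\tilde R_{uu}=1/(2u^2)$ and $\tilde\square\vp=0$. Along future-directed causal curves $u$ and $v$ are nondecreasing, and $|\Delta\mathbf x|^2\le2\Delta v\int du/|u|$. Both regions are therefore globally hyperbolic. In each, $\int du/|u|$ diverges toward the future, so the past of the null geodesic $v=0$, $\mathbf x=0$ is the TIP $P=\{v<0\}$.

The Jordan metric is $|u|^{-\alpha}\tilde g$. By the Cauchy-Schwarz inequality, a causal curve has Jordan length at most $(2\Delta v\int|u|^{-\alpha}du)^{1/2}$, and this value is attained by suitable curves with $\mathbf x=0$. Hence $P$ is singular exactly when $\int|u|^{-\alpha}du$ converges toward the future. The Einstein frame is the case $\alpha=0$.

On $u<0$, then, $P$ is singular in the Einstein frame but at infinity in the Jordan frame, for every $\alpha\ge1$. On $u>0$ the opposite happens for every $\alpha>1$. Theorem~\ref{thmTIP} thus fails for each constant $-3/2<\omega\le-1$. For $\omega=-1$ and $u<0$ the Jordan metric is Minkowski space, and the example is the well known null linear dilaton \cite{CSV}.

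\subsubsection{The role of the potential}

The power-law universe
\begin{equation}
d\tilde s^2=-dt^2+|t|^{2\kappa}d\mathbf x^2\;,\quad\vp=\sqrt\kappa\ln|t|\;,\quad U=\tfrac12\kappa(3\kappa-1)e^{-2\vp/\sqrt\kappa}\;,
\end{equation}
with $\mathbf x\in\mathbb R^3$, solves eqs.~(\ref{fe1}) and (\ref{fe2}) without matter. Take $A=e^{-\alpha_0\vp}$ with any $0<\alpha_0<1$, and $\kappa>1/\alpha_0^2$. Comoving clocks measure the Jordan time $\int|t|^{-\alpha_0\sqrt\kappa}dt$.

On $t>1$ we have $0<K<\infty$. The comoving worldlines are infinitely long in the Einstein frame, while all Jordan lengths are bounded. This is the familiar Jordan frame Big Rip \cite{BENO}. On $-1<t<0$ we have $K=\infty$, and the roles of the frames are exchanged. Neither hypothesis on $K$ in Theorem~\ref{thmTIP} can be dropped, however weak the coupling.

\section{The age of an event in the two frames}

Let $\Sigma$ be a smooth spacelike Cauchy surface, not necessarily compact. Denote its future unit normal and its expansion in the Einstein frame by $\tilde n^a$ and $\tilde\theta$. The {\em ages} $\tau$ and $\tilde\tau$ of an event $q\in I^+(\Sigma)$ are the greatest Jordan and Einstein lengths of causal curves from $\Sigma$ to $q$. They are in general attained on different curves. Choose $\vp_0$ and $\ell>0$ such that
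\begin{equation}
|\vp|\le\vp_0\;,\qquad\tilde\theta+|\tilde n^a\nabla_a\vp|\le\frac3\ell\qquad\mbox{on }\Sigma\cap J^-(q)\;. \label{data}
\end{equation}
Such constants always exist. If $\Sigma$ is compact, they can be taken independent of $q$.

\begin{theorem}\label{thmAge}
Assume the energy condition (\ref{EC}) and $K=0$, and put
\begin{equation}
X\equiv\frac{1}{\sqrt3}\ln\left(1+\frac{\tilde\tau}{\ell}\right)+\vp_0+5\;.
\end{equation}
\begin{enumerate}
\item[(a)] If $\alpha_0\le\sqrt3$ (that is, $\omega\ge-4/3$), then $\tau\ge\tilde\tau\,e^{-\alpha_0X}$.
\item[(b)] If $\alpha_0\le1/\sqrt3$ (that is, $\omega\ge0$), then $\tau\le\tilde\tau\,e^{\alpha_0X}$.
\item[(c)] If $1/\sqrt3<\alpha_0<1$, the bound in (b) holds with the coefficient $1/\sqrt3$ in $X$ replaced by $3/(\alpha_0+\sqrt{24-8\alpha_0^2}\,)<3/5$, and with $5$ replaced by a constant depending only on $\alpha_0$.
\end{enumerate}
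The coefficient $1/\sqrt3$ cannot be lowered in (b) for any $\alpha_0>0$, nor in (a) for any $0<\alpha_0<\sqrt3$.
\end{theorem}

We first bound an exponential moment of $\vp$ along {\em all} causal curves, then select the best auxiliary frame.

\subsection{Integrability of the scalar field along worldlines}

\begin{lemma}\label{lemInt}
Let $0<\beta<1$, $\beta\alpha_0\le1$ and $K<\infty$, and put $k_\pm=3/(r\pm\beta)$. Along every causal curve from $\Sigma$ to $q$, with Einstein proper time $t$,
\begin{equation}
\int e^{\beta|\vp|}\,dt\le\frac{2\,e^{\beta(\vp_0+C_0)}}{1-\beta k_-}\;\tilde\tau\left(1+\frac{\tilde\tau}{\ell}\right)^{\beta k_+}\;, \label{moment}
\end{equation}
where $C_0$ is given by (\ref{C0}) with $b=\beta$ and $\Delta=\tilde\tau+\ell$.
\end{lemma}

\begin{proof}
The integral $\int e^{\beta\vp}dt$ is the $g^{(\beta)}$-length of the curve. It suffices to estimate it on a $g^{(\beta)}$-maximal geodesic from $\Sigma$ to $q$. Let $T\le\tilde\tau$ be the Einstein length of this geodesic.

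The expansion of $\Sigma$ in the metric $g^{(\beta)}$ is $e^{-\beta\vp}(\tilde\theta+3\beta\,\tilde n^a\nabla_a\vp)$. By (\ref{data}),
\begin{equation}
\hat H(0)=\tilde\theta+\beta\,\tilde n^a\nabla_a\vp\le3/\ell\;.
\end{equation}
Extend the two functions $\vp(t)$ and $\hat H(t)$ to $-\ell<t<0$ by setting $\vp=\vp(0)$ and $\hat H=3/(t+\ell)$. The extension satisfies (\ref{Ray2}), and $\hat H$ can only jump downward at $t=0$. Lemma~\ref{lemExc} on $(-\ell,T)$, with $y_*=0$, gives
\begin{equation}
\vp(t)\le\vp_0+C_0+k_+\ln\left(1+\frac{T}{\ell}\right)+k_-\ln\frac{T}{T-t}\;.
\end{equation}
Since $\beta k_-<1$, exponentiating and integrating bounds $\int e^{\beta\vp}dt$ by one half of the right hand side of (\ref{moment}). The same argument with $\vp\to-\vp$ bounds $\int e^{-\beta\vp}dt$. Adding the two gives the result.
\end{proof}

\subsection{The optimal frame}

The coefficient $k_+=3/(\beta+\sqrt{24-8\beta^2}\,)$ is smallest at $\beta_*=1/\sqrt3$. This is the frame with $\omega=0$, familiar from five-dimensional Kaluza-Klein theory. We use it whatever the actual coupling is, which is allowed when $\alpha_0\le\sqrt3$. For $K=0$,
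\begin{equation}
r=\frac{8}{\sqrt3}\;,\quad k_+=\frac1{\sqrt3}\;,\quad\beta_*k_-=\frac37\;,\quad N=\frac{64}{21}\;,\quad\beta_*C_0=\frac{32}{21}\;.
\end{equation}
Because $\ln(7/2)+32/21<2.78<5/\sqrt3$, eq.~(\ref{moment}) becomes
\begin{equation}
\int e^{\beta_*|\vp|}\,dt\le\tilde\tau\,e^{\beta_*X} \label{key}
\end{equation}
on every causal curve from $\Sigma$ to $q$. Put $\rho\equiv\alpha_0/\beta_*$.

To prove Theorem~\ref{thmAge}(a), integrate along an Einstein frame maximal geodesic, which has length $\tilde\tau$. By (\ref{Abound}), Jensen's inequality for the convex function $y^{-\rho}$, and (\ref{key}),
\begin{equation}
\frac{\tau}{\tilde\tau}\ge\frac1{\tilde\tau}\int e^{-\alpha_0|\vp|}dt\ge\left(\frac1{\tilde\tau}\int e^{\beta_*|\vp|}dt\right)^{-\rho}\ge e^{-\alpha_0X}\;.
\end{equation}
In case (b) we have $\rho\le1$. On any causal curve from $\Sigma$ to $q$, H\"older's inequality gives
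\begin{equation}
\int A\,dt\le\left(\int dt\right)^{1-\rho}\left(\int e^{\beta_*|\vp|}dt\right)^{\rho}\le\tilde\tau\,e^{\alpha_0X}\;.
\end{equation}
Part (c) is Lemma~\ref{lemInt} with $\beta=\alpha_0$.

For optimality, consider the O'Hanlon-Tupper vacuum solutions \cite{OT} of the theory $A=e^{\alpha_0\vp}$. In the Einstein frame they read
\begin{equation}
d\tilde s^2=-dt^2+t^{2/3}d\mathbf x^2\;,\qquad\vp=\pm\frac{1}{\sqrt3}\ln t\;.
\end{equation}
With $\Sigma=\{t=1\}$, the ages are $\tilde\tau=t-1$ and $\tau=\int_1^t y^{\pm\alpha_0/\sqrt3}dy$. For $\alpha_0<\sqrt3$,
\begin{equation}
\ln\frac{\tau}{\tilde\tau}=\pm\frac{\alpha_0}{\sqrt3}\ln\tilde\tau+O(1)\qquad(t\to\infty)\;,
\end{equation}
so both coefficients are attained. This completes the proof of Theorem~\ref{thmAge}. \qed

\subsection{Consequences for closed universes}

Let $\Sigma$ be compact. In Brans-Dicke theory with $\omega\ge0$, every event with $\tilde\tau\ge\ell$ satisfies
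\begin{equation}
C^{-1}\left(\frac{\tilde\tau}{\ell}\right)^{1-1/\sqrt{6\omega+9}}\le\frac{\tau}{\ell}\le C\left(\frac{\tilde\tau}{\ell}\right)^{1+1/\sqrt{6\omega+9}}\;,
\end{equation}
with $C$ depending only on $\omega$ and $\vp_0$. Thus inhomogeneity, gravitational waves and matter obeying (\ref{EC}) cannot make the ages drift apart with a larger exponent than in the homogeneous vacuum.

For any coupling function with $\alpha_0<1$ and $K=0$, the Jordan ages are bounded on a set of events if and only if the Einstein ages are. By Theorem~\ref{thmAge}(a), bounded Jordan ages imply bounded Einstein ages in the wider range $\alpha_0<\sqrt3$. The O'Hanlon-Tupper solution with the lower sign, on a spatial torus, shows that this fails for $\alpha_0>\sqrt3$.

Lemma~\ref{lemInt} does not require $K=0$. For $\alpha_0<1$ and any finite $K$, it shows that a finite Einstein frame lifetime implies a finite Jordan frame lifetime. In particular, Hawking's theorem can be applied to $\tilde g_{ab}$ and its conclusion transferred to $g_{ab}$, with no assumption on $d\alpha/d\vp$. For constant $\omega$ this recovers a statement of the type proved in Ref.~\cite{WW}.

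\section{Conclusions}

Running units make the two frames describe the same experiments, as explained in Refs.~\cite{Dicke,FN}. For massless theories of the Brans-Dicke form with $\inf\omega>-1$ and matter obeying (\ref{EC}), more is true. The two metrics, each with its own proper time, agree on which ideal points are singular. To remove a singularity, the conformal factor would have to diverge rapidly, and the scalar field needed for this would produce conjugate points on geodesics that cannot have any. The agreement stops exactly at the string value $\omega=-1$, and a potential can destroy it.

These results concern proper time and maximal geodesics in classical solutions. They say nothing about the divergence of curvature, the completeness of geodesics that are not rays, or the quantum theory. Two questions within their scope remain open. We have not proved Theorem~\ref{thmTIP}(b) when $\alpha$ changes sign and $2/3\le\alpha_0^2<1$. Also, for $-1<\omega<0$, we have located the optimal coefficient in the upper age bound only between $1/\sqrt3$ and the value, below $3/5$, given in Theorem~\ref{thmAge}(c).

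\end{document}
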